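# Frobenius trace fields of rigid local systems without $F$-isocrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krishnamoorthy and Lam proved that the Frobenius trace fields of a cohomologically rigid local system have bounded degree and bounded ramification away from $p$. They also proved that, after an étale base change, these fields lie in one number field whenever the finite field contains $\mathbb F_{p^\alpha}$, with $\alpha$ independent of $p$. Their proof of the last statement rests on the crystallinity of rigid connections and on $p$-adic companions. We give a short proof of the whole theorem that uses neither. It shows that one can take $\alpha$ to be twice the rank, and the number field to be a field of definition of the rigid local systems.

## 1. Introduction

### 1.1 The theorem

Let $X$ be a smooth connected complex variety, and let $j\colon X\hookrightarrow\bar X$ be a smooth projective compactification with simple normal crossings boundary. Put $\Gamma=\pi_1(X^{\rm an})$. For a local system $\mathcal A$, placed in degree $0$, write $h^1(\mathcal A)=\dim H^1(\bar X,j_{!*}\mathcal A)$. We use the same notation for lisse sheaves over $\overline{\mathbb F}_p$.

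Fix integers $n,d,v\ge1$. For an algebraically closed field $\Omega$ of characteristic $0$, let $\mathcal R(\Omega)$ be the set of isomorphism classes of irreducible representations $r\colon\Gamma\to \mathrm{GL}_n(\Omega)$ such that

- $(\det r)^d=1$;
- the eigenvalues of the local monodromies at the boundary lie in $\mu_v$;
- $h^1(\operatorname{End}^0r)=0$, that is, $r$ is cohomologically rigid.

Fix a prime $\ell$, an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_\ell$, and an étale $\overline{\mathbb Q}_\ell$-local system $L$ on $X$ whose monodromy lies in $\mathcal R(\overline{\mathbb Q}_\ell)$. A *spreading out* of $L$ consists of

- a scheme $S=\operatorname{Spec}R$, smooth over $\mathbb Z[1/\ell]$, with $R\subset\mathbb C$;
- a model $\mathfrak X\subset\bar{\mathfrak X}$ of $X\subset\bar X$, with $\bar{\mathfrak X}$ smooth and projective over $S$ and with relative simple normal crossings boundary;
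- a lisse $\overline{\mathbb Q}_\ell$-sheaf $\mathcal L$ on $\mathfrak X$ that restricts to $L$.

It has *integral determinant up to torsion* if some Tate twist $(\det\mathcal L)(w)$, with $w\in\mathbb Z$, has order dividing $d$.

Let $s\in S(\mathbb F_q)$. For a closed point $x$ of $\mathfrak X_s$, let $\deg x$ be its degree over $\mathbb F_q$ and put $t_x=\operatorname{tr}(\mathrm{Frob}_x\mid\mathcal L)$. The *Frobenius trace field* $F_s$ is the field generated over $\mathbb Q$ by all the $t_x$.

**Theorem.** *There are a number field $K\subset\overline{\mathbb Q}$ and an integer $M\geq 1$, depending only on $(X,n,d,v)$, for which the following holds.*

**(0)** *$L$ has a spreading out with integral determinant up to torsion.*

*For every such spreading out, every prime power $q=p^a$ and every $s\in S(\mathbb F_q)$:*

**(1)** *$[KF_s:K]\le n$.*

**(2)** *$F_s$ is unramified at every prime $m\nmid pM$.*

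**(3)** *$F_s\subset K$ if $2n\mid a$ and $s$ lifts to $T(\mathbb F_q)$. Here $T$ is a connected finite étale cover of $S[1/D]$ for some integer $D\geq1$, and both $T$ and $D$ depend only on $S$ and $n$.*

*For $K$ one can take any number field containing $\mu_d$ over which all members of $\mathcal R(\overline{\mathbb Q})$ can be realised.*

This contains the main theorem of Krishnamoorthy and Lam [KL, §1.1]. In their notation it gives
$$N=n[K:\mathbb Q],\qquad \ell_0=M,\qquad E=K,\qquad \alpha=2n.$$
Their constants also depend on $v$, which is fixed throughout their paper. The choice of $\bar X$ does not matter; see the remark at the end of §5.

### 1.2 Previous work and what is new

To our knowledge, the only earlier proof is that of [KL]. It obtains the degree bound by counting $\ell$-adic companions, and part (2) by studying lattices in $m$-adic companions. For part (3) it shows that $F_s$ is also unramified at $p$ and then applies the Hermite–Minkowski theorem. The step at $p$ uses

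- the theorem of Esnault and Groechenig that rigid connections give overconvergent $F$-isocrystals [EG20, EG23];
- moduli of logarithmic connections over an arithmetic base;
- $p$-to-$\ell$ companions, and a construction of $p$-to-$p$ companions;
- an analysis of roots of rank one $F$-isocrystals.

It yields $\alpha=nd\cdot|\mathcal R(\mathbb C)|!$.

The proof below uses none of these and never examines a place of $F_s$ above $p$. Its only deep inputs are étale companions and the theory of weights, which [KL] already need for part (1).

Parts (1)–(3) all follow from one statement, Proposition 3. It says that, at almost every place of $K$, the traces lie in the completion of $K$ up to a character of exponent $n$ of the base. Two further steps replace the $p$-adic theory.

1. An algebraic number that lies in almost every completion of $K$ lies in $K$. So the places above $p$ can be ignored.
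2. We take companions on the whole reduction of $\mathfrak X$ modulo $p$, rather than on one fibre $\mathfrak X_s$. The character is then defined on a whole component of $S_{\mathbb F_p}$. One cover $T$, independent of $p$, makes all such characters vanish on the relevant Frobenius elements (Lemma 4).

The values $\alpha=2n$ and $E=K$ in (3) appear to be new. It is remarked in [KL], without proof, that a field of definition contains the *stable* trace fields. That statement allows one to enlarge $\mathbb F_q$, which (3) does not.

The preliminaries are known. Lemma 1 is the argument of Esnault and Groechenig [EG18, §3]. Lemma 2 is a form of Pink's specialisation theorem [Ka, 8.18.2]. Part (0) follows Simpson [Si, Theorem 4] and Deligne (see [EG18, Proposition 3.1]). We include their proofs. Our use of Burnside's theorem corresponds to the use of residual irreducibility in [KL]. No result of [KL] is used.

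## 2. Preliminaries

Besides standard étale cohomology, including weights [De80, BBD], we use the following four facts.

**(A) Finiteness** [EG18, Propositions 2.1 and 2.3, and §3]. The set $\mathcal R(\overline{\mathbb Q})$ is finite. Every embedding $\tau\colon\overline{\mathbb Q}\to\overline{\mathbb Q}_m$ induces a bijection $\mathcal R(\overline{\mathbb Q})\to\mathcal R(\overline{\mathbb Q}_m)$.

**(B) Tame specialisation** ([SGA1, XIII, §§2 and 5], [SGA4½, Th. finitude, Appendice]; see also [EG18, §3]). Let $\bar s$ be an $\overline{\mathbb F}_p$-point of $S$. There is a homomorphism
$$\mathrm{sp}\colon\Gamma\to\pi_1^{\rm tame}(\mathfrak X_{\bar s})$$
with dense image. It sends the loops around the boundary components to generators of the corresponding inertia groups. The sheaf $\mathcal L$ is tame on $\mathfrak X_{\bar s}$ by Abhyankar's lemma, and $\mathrm{sp}^*\mathcal L\cong L$. By local acyclicity, $h^1(\mathcal A)=h^1(\mathrm{sp}^*\mathcal A)$ for every tame lisse $\overline{\mathbb Q}_m$-sheaf $\mathcal A$ on $\mathfrak X_{\bar s}$ with $m\ne p$.

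**(C) Companions** ([La, VII.6–7], [De12], [Dr, Theorem 1.1]). Let $Y$ be a smooth connected scheme of finite type over $\mathbb F_p$, with $p\neq\ell$. Let $\mathcal F$ be an irreducible lisse $\overline{\mathbb Q}_\ell$-sheaf on $Y$ with determinant of finite order. Then $\mathcal F$ is pure of weight $0$, and its Frobenius polynomials have coefficients in $\overline{\mathbb Q}$. For every prime $m\ne p$ and every $\tau\colon\overline{\mathbb Q}\to\overline{\mathbb Q}_m$, there is a lisse $\overline{\mathbb Q}_m$-sheaf $\mathcal F^\tau$ whose Frobenius polynomials are the images under $\tau$ of those of $\mathcal F$.

If the determinant has finite order only after a Tate twist, we first twist $\mathcal F$ by a character of $\operatorname{Gal}(\overline{\mathbb F}_p/\mathbb F_p)$ sending Frobenius to a suitable fractional power of $p$. So the same conclusions hold, with purity of weight $0$ holding after that twist.

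**(D) Ramification of companions** [De73, Théorème 9.8]. Suppose two lisse sheaves on a smooth curve over a finite field have Frobenius polynomials that correspond under $\tau$. Then their eigenvalues on each element of each inertia group at infinity also correspond under $\tau$.

### The constants

By (A), choose a number field $K\supset\mu_d$ and representatives $r\colon\Gamma\to\mathrm{GL}_n(K)$ of the members of $\mathcal R(\overline{\mathbb Q})$. The group $\Gamma$ is finitely generated, and each $r(\Gamma)$ spans $\mathrm M_n(K)$ by Burnside's theorem. So there is a positive multiple $M$ of $n\cdot\operatorname{disc}K$ such that, for each representative $r$,
$$\text{the $\mathcal O_K[1/M]$-span of $r(\Gamma)$ is } \mathrm M_n(\mathcal O_K[1/M]).\tag{2.1}$$

### Two lemmas

Fix a spreading out for which $(\det\mathcal L)(w)$ has order dividing $d$. Let $B$ be a connected component of $S_{\mathbb F_p}$, and put $Y=\mathfrak X\times_SB$. This is a smooth connected scheme over $\mathbb F_p$.

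By (B), $\mathcal L$ is irreducible on a geometric fibre of $Y\to B$, hence on $Y$. So (C) provides companions $\mathcal L^\tau$ on $Y$. By the Chebotarev density theorem,
$$(\det\mathcal L^\tau)(w)\ \text{ has order dividing } d.\tag{2.2}$$

**Lemma 1.** *For every closed point $b\in B$, the sheaf $\mathcal L^\tau$ is tame on $\mathfrak X_{\bar b}$, and $\mathrm{sp}^*\mathcal L^\tau\in\mathcal R(\overline{\mathbb Q}_m)$.*

*Proof.* Wild inertia on a curve acts through a finite group, so it acts trivially if all its eigenvalues are $1$. By (B) and (D), $\mathcal L^\tau$ is therefore tame on every smooth curve mapping to $\mathfrak X_b$. This is equivalent to tameness on $\mathfrak X_b$ [KS, Theorem 1.1].

Next apply (D) to a curve, over a finite extension, that meets a given boundary component transversally at a smooth point of the boundary. This shows that the local monodromy eigenvalues lie in $\mu_v$. The determinant condition follows from (2.2).

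It remains to prove irreducibility and rigidity. Let $\mathcal A$ be a tame lisse sheaf on $\mathfrak X_b$, pure of weight $0$, and write $H^i=H^i(\mathfrak X_{\bar b},\mathcal A)$. Then $H^0$ has weight $0$ and $H^i$ has weights $\ge i$ [De80, 3.3.5]. Let $U\subset\bar{\mathfrak X}_{\bar b}$ be the complement of the singular locus of the boundary. By [EG18, Remark 2.4] and the Leray spectral sequence, there is an exact sequence
$$0\to H^1(\bar{\mathfrak X}_{\bar b},j_{!*}\mathcal A)\to H^1\to H^0(U,R^1j_*\mathcal A).$$
The first term is pure of weight $1$ [BBD, 5.3.2]. The stalks of $R^1j_*\mathcal A$ at boundary points of $U$ are the twisted inertia coinvariants $\mathcal A_I(-1)$. These have weights $\ge2$, because $\mathcal A_I$ is dual to $(\mathcal A^\vee)^I$, which has weights $\le0$ [De80, 1.8.1].

Thus weight $0$ occurs only in $H^0$, and weight $1$ occurs only in $H^1$, with multiplicity $h^1(\mathcal A)$. By Poincaré duality and the trace formula, $\dim H^0$ and $h^1(\mathcal A)$ can be read off from the weights of the zeros and poles of the $L$-function of $\mathcal A^\vee$.

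The sheaves $\operatorname{End}^0\mathcal L$ and $\operatorname{End}^0\mathcal L^\tau$ on $\mathfrak X_b$ are tame, self-dual and pure of weight $0$, and their $L$-functions correspond under $\tau$. Both $H^0$ and $h^1$ vanish for the first sheaf by (B), so they vanish for the second. Finally, $\mathcal L^\tau$ is pure up to a constant twist, so it is semisimple on $\mathfrak X_{\bar b}$ [De80, 3.4.1(iii)]. Having only scalar endomorphisms there, it is irreducible. Now apply (B). ∎

The map $Y\to B$ is smooth and surjective with geometrically connected fibres, and $B$ is normal. So, for a geometric generic point $\bar\eta$ of $B$, the sequence
$$\pi_1(Y_{\bar\eta})\to\pi_1(Y)\to\pi_1(B)\to1$$
is exact [KaL, Lemma 2]. Let $\Delta$ be the kernel of $\pi_1(Y)\to\pi_1(B)$, and let $\rho\colon\pi_1(Y)\to\mathrm{GL}_n(\overline{\mathbb Q}_m)$ be the monodromy of $\mathcal L^\tau$.

**Lemma 2.** *There is a closed point $b\in B$ with $\rho(\pi_1(\mathfrak X_{\bar b}))=\rho(\Delta)$.*

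*Proof.* The group $H=\rho(\Delta)$ is a compact $m$-adic Lie group, so its Frattini subgroup is open [Se, §10.6]. Hence $\rho(\pi_1(Y))$ has a finite quotient $Q$ in which no proper closed subgroup of $H$ has the same image as $H$.

Let $Y'\to Y$ be the corresponding $Q$-cover. For a geometric point $\bar b$ of $B$, the number of connected components of $Y'_{\bar b}$ is the index of the image of $\pi_1(Y_{\bar b})$ in $Q$. This number is constant on a dense open subset of $B$ [EGA, IV, 9.7.8]. For a closed point $b$ of that subset, the closed subgroup $\rho(\pi_1(Y_{\bar b}))\subset H$ has the same image in $Q$ as $H=\rho(\pi_1(Y_{\bar\eta}))$. So it equals $H$. ∎

## 3. The key proposition, and parts (1) and (2)

Call an embedding $\tau\colon\overline{\mathbb Q}\to\overline{\mathbb Q}_m$ *good* if $m\nmid pM$. Let $K_\tau$ be the closure of $\tau(K)$, let $\mathcal O_\tau$ be its ring of integers, and put
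$$C_\tau=\{c\in\overline{\mathbb Q}_m^\times : c^n\in\mathcal O_\tau^\times\}.$$
The group $C_\tau/\mathcal O_\tau^\times$ is finite, abelian and killed by $n$.

**Proposition 3.** *For every good $\tau$ there is a continuous homomorphism*
$$\kappa_\tau\colon\pi_1(B)\to C_\tau/\mathcal O_\tau^\times$$
*with the following property. If $s\in B(\mathbb F_q)$ and $c\in C_\tau$ represents $\kappa_\tau(\mathrm{Frob}_s)$, then*
$$\tau(t_x)\in c^{\deg x}\,\mathcal O_\tau\quad\text{for every closed point $x$ of $\mathfrak X_s$.}\tag{3.1}$$

*Proof.* Take $b$ as in Lemma 2. By Lemma 1 and (A), we may conjugate $\rho$ so that $H=\rho(\Delta)$ is the closure of $\tau(r(\Gamma))$ for one of the representatives $r$. By (2.1), $H$ lies in $\mathrm{GL}_n(\mathcal O_\tau)$ and spans $\mathrm M_n(\mathcal O_\tau)$ over $\mathcal O_\tau$.

Let $g\in\pi_1(Y)$. Since $\rho(g)$ normalises $H$, conjugation by $\rho(g)$ is an automorphism of the $\mathcal O_\tau$-algebra $\mathrm M_n(\mathcal O_\tau)$. By the Skolem–Noether theorem over a local ring, this automorphism is inner. Hence
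$$\rho(g)=c(g)\,u(g),\qquad c(g)\in\overline{\mathbb Q}_m^\times,\quad u(g)\in\mathrm{GL}_n(\mathcal O_\tau).$$
By (2.2), $\det\rho(g)\in\mu_d\cdot\mathbb Z_m^\times\subset\mathcal O_\tau^\times$. Taking determinants gives $c(g)\in C_\tau$.

The scalar $c(g)$ is unique modulo $\mathcal O_\tau^\times$, so it defines a homomorphism $\pi_1(Y)\to C_\tau/\mathcal O_\tau^\times$. The kernel is $\rho^{-1}(\mathrm{GL}_n(\mathcal O_\tau))$. It is closed of finite index, hence open, and it contains $\Delta$. So the homomorphism factors through a continuous $\kappa_\tau$ on $\pi_1(B)$.

Finally, $\mathrm{Frob}_x$ maps to a conjugate of $\mathrm{Frob}_s^{\deg x}$ in $\pi_1(B)$, and $\tau(t_x)=\operatorname{tr}\rho(\mathrm{Frob}_x)$. This gives (3.1). ∎

We combine this with a local–global principle:
$$\text{if $z\in\overline{\mathbb Q}$ and $\tau(z)\in K_\tau$ for every good $\tau$, then $z\in K$.}\tag{3.2}$$
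Indeed, all but finitely many primes of $K$ then split completely in $K(z)$, hence in its Galois closure over $K$. By Chebotarev, that closure is $K$.

In the next two proofs, $B$ is the component containing the given point $s$.

**Proof of (1).** Give the monomial $t_{x_1}\cdots t_{x_k}$, with $k\geq 0$, the degree $\sum\deg x_i\in\mathbb Z/n$. Let $z$ be the ratio of two nonzero monomials of the same degree. For every good $\tau$, we have $\tau(z)\in K_\tau$ by (3.1), since $c^n\in K_\tau$. So $z\in K$ by (3.2).

The $K$-algebra generated by the $t_x$ is therefore spanned by at most $n$ elements. Being a finite-dimensional domain, it is a field, namely $KF_s$. ∎

**Proof of (2).** Let $m\nmid pM$. Every embedding $F_s\to\overline{\mathbb Q}_m$ extends to a good $\tau$, and $\tau(F_s)\subset K_\tau(c)$ by (3.1). This field is unramified over $\mathbb Q_m$, because $c^n$ is a unit and $m\nmid n\operatorname{disc}K$. ∎

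## 4. Part (3)

By (3.1) and (3.2),
$$\text{if $\kappa_\tau(\mathrm{Frob}_s)=1$ for every good $\tau$, then $F_s\subset K$.}\tag{4.1}$$
A finite abelian group killed by $n$ embeds in a power of $\mathbb Z/n$. So (3) follows from (4.1) and the next lemma, which concerns $S$ alone.

**Lemma 4.** *There are an integer $D\geq 1$ and a connected finite étale cover $T\to S[1/D]$ with the following property. Let $q=p^a$ with $2n\mid a$. Let $s\in S(\mathbb F_q)$ lift to $T(\mathbb F_q)$, and let $B$ be the component of $S_{\mathbb F_p}$ containing $s$. Then every continuous homomorphism $\chi\colon\pi_1(B)\to\mathbb Z/n$ kills $\mathrm{Frob}_s$.*

*Proof.* *Step 1: a geometric cover.* The group $H^1(S_{\overline{\mathbb Q}},\mathbb Z/n)$ is finite. So a component of $S_{\overline{\mathbb Q}}$ has a connected finite étale cover on which all these classes vanish. Spread this cover out to a finite étale map
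$$S'\to S\times_{\mathbb Z} V,\qquad V=\operatorname{Spec}\mathcal O_k[1/D],$$
where $k\subset\overline{\mathbb Q}$ is a Galois number field and $n\mid D$.

Consider the direct images $R^0$ and $R^1$ of $\mathbb Z/n$ under $S'\to V$ and $S\times V\to V$. After enlarging $D$, they are locally constant and commute with base change [SGA4½, Th. finitude, 1.9]. So the following holds at every geometric point $\bar y$ of $V$, because it holds at the generic one:
$$S'_{\bar y}\text{ is connected, and } H^1(S_{\bar y},\mathbb Z/n)\to H^1(S'_{\bar y},\mathbb Z/n)\text{ is zero.}\tag{4.2}$$

*Step 2: an extension of constants.* By the Artin–Schreier theorem, an element of finite order in $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ has order at most $2$. So the compact set
$$\{g^{2n} : g\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q),\ g^2|_k\ne1\}$$
does not contain $1$. It is therefore disjoint from $\operatorname{Gal}(\overline{\mathbb Q}/k')$ for some Galois number field $k'\supset k$. In other words,
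$$g\in\operatorname{Gal}(k'/\mathbb Q),\ \ g^{2n}=1\quad\Longrightarrow\quad g^2|_k=1.\tag{4.3}$$
Enlarge $D$ so that $k'$ is unramified outside $D$, and put $T=S'\otimes_{\mathcal O_k}\mathcal O_{k'}$. This is finite étale over $S[1/D]$. It is connected because it is flat over $\mathbb Z$ and $S'_{k'}$ is connected.

*Step 3: conclusion.* A lift of $s$ to $T$ gives a homomorphism $\mathcal O_{k'}\to\mathbb F_q$. Let $\mathfrak P$ be its kernel, let $\mathfrak p=\mathfrak P\cap \mathcal O_k$, and let $\varphi\in\operatorname{Gal}(k'/\mathbb Q)$ be the Frobenius element of $\mathfrak P$. Then $\varphi^a=1$. Applying (4.3) to $g=\varphi^{a/(2n)}$ gives $\varphi^{a/n}|_k=1$. So the residue field $\mathbb F_{\mathfrak p}$ has degree dividing $a/n$ over $\mathbb F_p$, which means that
$$n\ \text{ divides }\ [\mathbb F_q:\mathbb F_{\mathfrak p}].$$

The fibre $S'_{\mathfrak p}$ is geometrically connected over $\mathbb F_{\mathfrak p}$ and has an $\mathbb F_q$-point above $s$, so it maps into $B$. Regard $\chi$ as a class in $H^1(S_{\mathbb F_p},\mathbb Z/n)$ that is zero on the other components. By (4.2), its pullback to $\pi_1(S'_{\mathfrak p})$ factors through $\operatorname{Gal}(\overline{\mathbb F}_p/\mathbb F_{\mathfrak p})$. In this group the Frobenius of an $\mathbb F_q$-point is an $n$-th power. Hence $\chi(\mathrm{Frob}_s)=0$. ∎

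## 5. Part (0)

Write the monodromy of $L$ as $r\colon\pi_1^{\text{ét}}(X)\to\mathrm{GL}_n(\mathcal O_\Lambda)$, with $\Lambda/\mathbb Q_\ell$ finite. Let $\Sigma$ be the finite set of primes dividing the order of the profinite group $\mathrm{GL}_n(\mathcal O_\Lambda)$. Then $r$ factors through the maximal pro-$\Sigma$ quotient $\Pi$ of $\pi_1^{\text{ét}}(X)$.

Choose a model $\mathfrak X\subset\bar{\mathfrak X}$ over $S$ as in §1.1, such that $\mathfrak X\to S$ has a section and the primes in $\Sigma$ are invertible on $S$. By the split homotopy sequence [SGA1, XIII, 4.3–4.4], $\pi_1(\mathfrak X)$ has the quotient $\Pi\rtimes\pi_1(S)$.

For $g\in\pi_1(S)$ put $r^g(\gamma)=r(g\gamma g^{-1})$. The absolute Galois group of the function field of $S$ surjects onto $\pi_1(S)$. It acts by scheme automorphisms on the geometric generic fibre of the pair $(\bar{\mathfrak X},\mathfrak X)$. Such automorphisms permute the inertia groups and preserve étale cohomology, so $r^g\in\mathcal R(\overline{\mathbb Q}_\ell)$. By (A), the closed subgroup of $\pi_1(S)$ fixing the character of $r$ has finite index. Replace $S$ by the corresponding finite étale cover.

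Now $r^g=P(g)\,r\,P(g)^{-1}$ for a unique $P(g)\in\mathrm{PGL}_n(\Lambda)$. Since $r(\Pi)$ spans $\mathrm M_n(\Lambda)$, the map $P$ is a continuous homomorphism. The map $\mathrm{SL}_n(\Lambda)\to\mathrm{PGL}_n(\Lambda)$ restricts to an isomorphism between suitable open subgroups. So after a further connected finite étale cover of $S$, the map $P$ lifts to a continuous homomorphism $\tilde P\colon\pi_1(S)\to\mathrm{SL}_n(\Lambda)$.

Then $(\gamma,g)\mapsto r(\gamma)\tilde P(g)$ is a continuous representation of $\Pi\rtimes\pi_1(S)$. It defines a lisse sheaf $\mathcal L$ on $\mathfrak X$ that extends $L$ and has determinant of order dividing $d$. This proves (0) and completes the proof of the Theorem. ∎

**Remark.** The set $\mathcal R$, and hence the choice of $K$ and $M$, is independent of $\bar X$. A boundary loop of one compactification is conjugate to a product of commuting boundary loops of any other, so the condition on eigenvalues is intrinsic. For rigidity, take $\ell\nmid M$, so that every member $L$ of $\mathcal R(\overline{\mathbb Q}_\ell)$ is étale. Spread out $L$ together with both compactifications. By (B) and the proof of Lemma 1, both values of $h^1(\operatorname{End}^0L)$ equal the multiplicity of weight $1$ in $H^1(\mathfrak X_{\bar b},\operatorname{End}^0\mathcal L)$.
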